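\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\avgd}{\overline d}
\newcommand{\ee}{\mathrm{e}}

\title{Small Dense Subhypergraphs via Balanced Trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph that is dense as a whole must already be dense on a small set of vertices. Kuang and Wang recently made this precise: for fixed $r\ge3$ and $s>r/(r-1)$, and for large $d\le n^{1/\alpha}$, where $\alpha=s/((r-1)s-r)$, every $n$-vertex $r$-graph of average degree at least $d$ has a subhypergraph of average degree at least $s$ on $nd^{-\alpha}(\log d)^{O(1)}$ vertices. Their proof is an induction on $r$ that starts from a theorem of Janzer, Sudakov and Tomon. We give a short direct proof, consisting of a greedy construction, a lemma on unions and one union bound. It needs no induction on $r$, no case distinction and no earlier theorem. It also covers graphs, and it gives the explicit logarithmic factor $(\log d)^{2\alpha+2}$.
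\end{abstract}

\section{Introduction}

For an integer $r\ge2$, an \emph{$r$-graph} $H$ consists of a finite vertex set $V(H)$ and a family $E(H)$ of $r$-subsets of $V(H)$, called edges. Put $e(H)=|E(H)|$. If $V(H)\ne\varnothing$, the \emph{average degree} of $H$ is $\avgd(H)=re(H)/|V(H)|$. Given real numbers $d\ge s>1$, denote by $t_r(n,d,s)$ the least $t$ with the following property: whenever an $r$-graph on $n$ vertices has average degree at least $d$, one of its nonempty subhypergraphs has at most $t$ vertices and average degree at least $s$.

This function measures how far a global density condition can be localized. For graphs and $s=2$, it is the largest girth compatible with $n$ and $d$. For graphs and $s>2$, Feige and Wagner~\cite{FW} conjectured that it equals $nd^{-s/(s-2)}$ up to polylogarithmic factors, and Janzer, Sudakov and Tomon~\cite{JST} confirmed this. The same paper shows that average degree $n^{1-2/s+\varepsilon}$ forces a suitable subgraph of bounded order, extending a result of Jiang and Newman~\cite{JN} for integer $s$. For even $s\ge4$, Hunter, Janzer, Janzer and Sudakov~\cite{HJJS} have since obtained a comparable bound for subgraphs of minimum degree $s$. The question for higher uniformity was raised in~\cite{FW} and again in~\cite{JST}.

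\begin{problem}[\cite{FW}, \cite{JST}]\label{prob}
How does $t_r(n,d,s)$ depend on $n$ and $d$ when $r\ge3$ and $s>1$ are fixed?
\end{problem}

Kuang and Wang~\cite{KW} answered Problem~\ref{prob} up to polylogarithmic factors and found a phase transition at $c_r=r/(r-1)$. Their main theorem is the upper bound in the supercritical range $s>c_r$. The purpose of this paper is to give a simple proof of that theorem.

\subsection{The case \texorpdfstring{$s>c_r$}{s > c(r)}}

Let $\alpha=\alpha_{r,s}=s/((r-1)s-r)$. All logarithms are natural.

\begin{theorem}\label{thm:main}
Let $r\ge2$ be an integer and let $s>c_r$ be real. There are constants $K$ and $d_0$, depending only on $r$ and $s$, such that whenever $d_0\le d\le n^{1/\alpha}$, every $n$-vertex $r$-graph $H$ with $\avgd(H)\ge d$ has a nonempty subhypergraph $H'$ with $\avgd(H')\ge s$ and
\[
|V(H')|\le Knd^{-\alpha}(\log d)^{2\alpha+2}.
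\]
\end{theorem}

Since $K\le\log d$ for large $d$, the bound is then at most $nd^{-\alpha}(\log d)^{C}$ with $C=2\alpha+3$. For $r\ge3$ this is \cite[Theorem~1]{KW}, and for $r=2$ it is the main theorem of~\cite{JST}. By \cite[Theorem~2]{KW}, the factor $nd^{-\alpha}$ cannot be improved, and the logarithmic factor cannot be dropped when $d=n^{1/\alpha}$. We have not optimized its exponent. For instance, when $r=3$ and $s=2$, the sharp bounds for even covers~\cite{BKNPW,SH} give a single factor $\log n$ in place of our $(\log d)^6$.

Another choice of parameters in the same argument gives the bounded-order result \cite[Theorem~3]{KW}, with an explicit bound.

\begin{theorem}\label{thm:high}
Let $r\ge2$ be an integer, let $s>c_r$ and $\varepsilon>0$ be real, and put $T=2r^2\lceil\max\{3,s,6/\varepsilon\}\rceil^2$. If $n$ is sufficiently large, then every $n$-vertex $r$-graph $H$ with $\avgd(H)\ge n^{1/\alpha+\varepsilon}$ has a nonempty subhypergraph $H'$ with $\avgd(H')\ge s$ and $|V(H')|\le T$.
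\end{theorem}

\subsection{Proof Overview}

The proof in~\cite{KW} lowers the uniformity one step at a time, with three cases according to the sign of $s-r/(r-2)$. It uses a codegree dichotomy, a lemma on localizing excess, and a version of the graph theorem whose constants are uniform in $s$. The graph theorem in turn rests on the tree embedding theorem of Friedman and Pippenger~\cite{FP}. We work in the given $r$-graph throughout and use none of these results.

Call a set of edges \emph{balanced} over a set $R$ of roots if every set of its non-root vertices meets proportionally many of its edges. Fix a length $\ell\approx\log d$. The proof has three steps.
\begin{enumerate}
\item Among any $\ell n$ edges, a greedy walk finds $\ell$ edges that are balanced over about $\ell/\alpha$ roots (Lemma~\ref{lem:trail}).
\item If there is no small dense subhypergraph, then all the sets of $\ell$ edges that are balanced over a given $R$ lie in one small set $\Gamma(R)$ (Lemma~\ref{lem:union}).
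\item By the first step, \emph{every} set of $2\ell n$ edges has a large intersection with some $\Gamma(R)$. By the second step and a union bound over $R$, a \emph{random} such set typically does not (Proposition~\ref{prop:main}).
\end{enumerate}

Several of the ideas come from earlier work. Balanced rooted trees, and the edge count for their unions used in Lemma~\ref{lem:union}, are due to Bukh and Conlon~\cite{BC}; Fitch~\cite{Fitch} extended them to hypergraphs. For $r=2$, the rounding rule in Lemma~\ref{lem:trail} is essentially the one that defines the caterpillars of Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and Vijayaraghavan~\cite{BCCFV}. The closest argument to ours is that of Janzer, Sudakov and Tomon~\cite{JST} for graphs. From it we take the plan of comparing the number of balanced objects with the number of root sets, the slack of order $1/\log d$ in the density, and the use of random sampling to count \cite[Lemma~2.9]{JST}.

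Our argument differs from theirs in that it never embeds a tree. In place of one large tree we use many short trails, in which edges are distinct but vertices may repeat freely. Repeated vertices do not harm balance, so a minimum degree condition is enough to build a trail, and codegrees play no role. We also count plain sets of edges rather than copies of a tree, so the upper count is just a binomial coefficient.

\section{Preliminaries}

Fix an integer $r\ge2$, a real number $s>c_r$ and an integer $\ell\ge\max\{3,s\}$. Put
\[
\theta=\frac rs\qquad\text{and}\qquad\tau=\theta-\frac1\ell .
\]
Then $0<\tau<\theta<r-1$ and $1/\alpha=r-1-\theta$.

We regard a set $F$ of edges as an $r$-graph whose vertex set $V(F)$ is the union of these edges. Call $F$ \emph{dense} if it is nonempty and $|V(F)|\le\theta|F|$, that is, if $\avgd(F)\ge s$. For a vertex set $R$, call $F$ \emph{$R$-balanced} if
\[
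|U|\le\tau\,\bigl|\{e\in F:e\cap U\ne\varnothing\}\bigr|\qquad\text{for every }U\subseteq V(F)\setminus R .
\]
This property is preserved when $R$ is enlarged.

We need two standard estimates. The first is $\binom Nj\le(\ee N/j)^j$. The second is that, for real $k\ge0$ and $1\le m\le n$,
\begin{equation}\label{eq:subsets}
\sum_{i\le k}\binom ni\le\Bigl(\frac nm\Bigr)^k\sum_{i=0}^n\binom ni\Bigl(\frac mn\Bigr)^i\le\ee^m\Bigl(\frac nm\Bigr)^k .
\end{equation}

\section{Supercritical phase: \texorpdfstring{$s>c_r$}{s > cr}}

\subsection{Balanced sets via trails}

We first construct a balanced set with few roots.

\begin{lemma}\label{lem:trail}
Every $r$-graph with $n\ge1$ vertices and at least $\ell n$ edges contains a set $F$ of $\ell$ edges that is $R$-balanced for some set $R$ of at most $\ell/\alpha+3$ vertices.
\end{lemma}

\begin{proof}
Delete vertices of degree less than $\ell$ one at a time, for as long as possible. Fewer than $\ell n$ edges are lost, so a nonempty $r$-graph of minimum degree at least $\ell$ remains. We work inside it.

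Let $a_i=\lceil i\tau\rceil$, so that $a_0=0$ and $0\le a_i-a_{i-1}\le r-1$. Start at any vertex $x_0$. For $i=1,\ldots,\ell$, choose an edge $e_i$ that contains $x_{a_{i-1}}$ and differs from $e_1,\ldots,e_{i-1}$. The minimum degree allows this. Give $a_i-a_{i-1}$ of the other vertices of $e_i$ the labels $x_j$, $a_{i-1}<j\le a_i$, and let $L_i$ be the set of the remaining $r-1-(a_i-a_{i-1})$ vertices of $e_i$. Thus
\[
e_i=\{x_j:a_{i-1}\le j\le a_i\}\cup L_i .
\]
A vertex may receive several labels in different steps, and it may also lie in some of the sets $L_i$. Put $F=\{e_1,\ldots,e_\ell\}$ and $R=\{x_0,x_{a_\ell}\}\cup L_1\cup\cdots\cup L_\ell$. Then
\[
|R|\le2+(r-1)\ell-a_\ell\le2+(r-1-\tau)\ell=\ell/\alpha+3 .
\]

To see that $F$ is $R$-balanced, define $\phi(y)=x_{\lceil y\rceil}$ for real $y\in(0,\ell\tau]$. This map sends the interval $I_i=((i-1)\tau,i\tau]$ into $e_i$. Each vertex of $V(F)\setminus R$ equals $x_j$ for some $1\le j\le a_\ell-1$, and $a_\ell-1<\ell\tau$, so its preimage contains the unit interval $(j-1,j]$. Hence, for $U\subseteq V(F)\setminus R$, the set $\phi^{-1}(U)$ has length at least $|U|$. It is covered by the intervals $I_i$ with $e_i\cap U\ne\varnothing$, each of length $\tau$. Since the edges $e_i$ are distinct, this is the required inequality.
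\end{proof}

\begin{remark}
Two examples show the pattern when no vertex is repeated. For $r=2$ and $\tau=1/2$, the set $F$ is a path with one root attached to each inner vertex. For $r=3$ and $\tau=3/2$, it is a loose path in which, apart from the two ends, every second edge contains one root.
\end{remark}

Next we show that a large union of balanced sets with common roots is dense. For an $r$-graph $H$ and $R\subseteq V(H)$, let $\Gamma(R)\subseteq E(H)$ be the union of all $R$-balanced sets of exactly $\ell$ edges of $H$.

\begin{lemma}\label{lem:union}
Let $h$ be a positive integer. If $|R|\le h$ and $|\Gamma(R)|\ge h\ell$, then $H$ contains a dense set of at most $2h\ell$ edges.
\end{lemma}

\begin{proof}
Starting from $G=\varnothing$, add $R$-balanced sets of $\ell$ edges to $G$ one at a time, and stop as soon as $|G|\ge h\ell$. At that point $|G|\le2h\ell$.

When a set $F$ is added, the new vertices outside $R$ form the set $U=V(F)\setminus(R\cup V(G))$. At least $|U|/\tau$ edges of $F$ meet $U$, and none of them was in $G$. So the inequality $|V(G)\setminus R|\le\tau|G|$ holds throughout. At the end,
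\[
|V(G)|\le h+\tau|G|=\theta|G|+h-|G|/\ell\le\theta|G| .\qedhere
\]
\end{proof}

\subsection{Upper bound via sampling}

Both theorems follow from the next statement.

\begin{proposition}\label{prop:main}
Let $1\le m\le n$ be integers, and let $H$ be an $n$-vertex $r$-graph with $\avgd(H)\ge d$, where
\begin{equation}\label{eq:hyp}
d\ge8r^2\ell^2\Bigl(\frac nm\Bigr)^{1/\alpha+3/\ell}.
\end{equation}
Then $H$ has a nonempty subhypergraph of average degree at least $s$ on at most $2r^2\ell^2m$ vertices.
\end{proposition}

\begin{proof}
Suppose not. Then $H$ has no dense set of at most $2r\ell^2m$ edges. Put $k=m(\ell/\alpha+3)$, and note that $k\le r\ell m$ because $1/\alpha<r-1$ and $\ell\ge3$. By Lemma~\ref{lem:union} with $h=r\ell m$, we have $|\Gamma(R)|<r\ell^2m$ whenever $|R|\le k$.

Let $\mathcal F$ be the family of all sets of $\ell m$ edges that lie in $\Gamma(R)$ for some $R$ with $|R|\le k$. By~\eqref{eq:subsets},
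\begin{equation}\label{eq:count}
|\mathcal F|\le\ee^m\Bigl(\frac nm\Bigr)^k\binom{r\ell^2m}{\ell m}\le\ee^m\Bigl(\frac nm\Bigr)^k(\ee r\ell)^{\ell m}.
\end{equation}

\begin{claim}\label{clm:hit}
Every set $G$ of $2\ell n$ edges of $H$ contains a member of $\mathcal F$.
\end{claim}

Apply Lemma~\ref{lem:trail} to $G$ a total of $m$ times, each time removing the $\ell$ edges found. Since $m\le n$, at least $\ell n$ edges always remain. We obtain disjoint sets $F_1,\ldots,F_m\subseteq G$ of $\ell$ edges each, with root sets $R_1,\ldots,R_m$. The set $R=R_1\cup\cdots\cup R_m$ has at most $k$ vertices, and every $F_i$ is $R$-balanced. So $F_1\cup\cdots\cup F_m$ lies in $\Gamma(R)$ and belongs to $\mathcal F$.
\hfill$\blacksquare$
\medskip

By~\eqref{eq:hyp}, we have $e(H)\ge dn/r\ge2\ell n$. Choose a set $G$ of $2\ell n$ edges of $H$ uniformly at random. It contains a given set of $\ell m$ edges with probability at most $(2\ell n/e(H))^{\ell m}\le(2r\ell/d)^{\ell m}$. Claim~\ref{clm:hit} and the union bound therefore give
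\[
1\le|\mathcal F|\Bigl(\frac{2r\ell}{d}\Bigr)^{\ell m}.
\]
Substituting~\eqref{eq:count} and taking $(\ell m)$th roots, we get
\[
d\le2\ee^{1+1/\ell}r^2\ell^2\Bigl(\frac nm\Bigr)^{1/\alpha+3/\ell}.
\]
Since $2\ee^{1+1/\ell}\le2\ee^{4/3}<8$, this contradicts~\eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
\ell=\lceil\log d\rceil,\qquad A=8r^2\ee^{3\alpha},\qquad x=n\Bigl(\frac{A\ell^2}{d}\Bigr)^{\alpha},\qquad m=\lceil x\rceil .
\]
Choose $d_0$ so that $\ell\ge\max\{3,s\}$ and $A\ell^2\le d$ for all $d\ge d_0$. Then $1\le nd^{-\alpha}\le x\le n$, so $1\le m\le n$ and $m\le2x$. Moreover,
\[
\Bigl(\frac nm\Bigr)^{1/\alpha}\le\frac d{A\ell^2}\qquad\text{and}\qquad\Bigl(\frac nm\Bigr)^{3/\ell}\le d^{3\alpha/\ell}\le\ee^{3\alpha}.
\]
Multiplying these inequalities gives~\eqref{eq:hyp}. Proposition~\ref{prop:main} now yields a nonempty subhypergraph of average degree at least $s$ whose order is at most
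\[
4r^2\ell^2x=4r^2A^\alpha\,nd^{-\alpha}\ell^{2\alpha+2}.
\]
As $\ell\le2\log d$, we may take $K=4r^2A^\alpha2^{2\alpha+2}$.
\end{proof}

\subsection{The high-density regime}

When the density is polynomially above $n^{1/\alpha}$, a single trail of bounded length is enough.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Take $m=1$, $\ell=\lceil\max\{3,s,6/\varepsilon\}\rceil$ and $d=n^{1/\alpha+\varepsilon}$. Since $3/\ell\le\varepsilon/2$, condition~\eqref{eq:hyp} holds once $n^{\varepsilon/2}\ge8r^2\ell^2$. Proposition~\ref{prop:main} gives the required subhypergraph on at most $2r^2\ell^2=T$ vertices.
\end{proof}

As in~\cite{KW}, checking every set of at most $T$ vertices finds such a subhypergraph in polynomial time.

\section*{AI declaration}
The proof and the text of this paper were produced by Claude, an AI model.

\end{document}
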